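# Hochschild homology and cohomology of multiparameter quantized Weyl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Hochschild homology and cohomology of the quantized Weyl algebras of Maltsiniotis for arbitrary parameters $q_i\neq1$ and $\lambda_{ij}$, roots of unity included. Classical Weyl pairs and quantum variables may be adjoined. In each weight, the Poincaré polynomial is given by a product of explicit transfer operators. We also decide which of Richard's mixed algebras satisfy Poincaré duality compatibly with weights.

## Introduction.

We consider polynomial algebras $A_{n,r}^{\bar q,\Lambda}$ in $n+r$ non-commuting variables. They depend on a multiplicatively antisymmetric matrix $\Lambda$ and a vector $\bar q=(q_1,\dots,q_r)$ (see 1.1), and contain two familiar families:

1. for $\bar q=(1,\dots,1)$, the mixed algebras $A_{n,r}^\Lambda$ of Richard [12];
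2. for $r=n$, the quantized Weyl algebras $A_n^{\bar q,\Lambda}$ of Maltsiniotis [11].

The main theorem of [12] concerns their intersection: $A_{n,n}^\Lambda$ has the Hochschild homology of the Weyl algebra and satisfies Poincaré duality. That paper also treats $A_{n,r}^\Lambda$ when $\Lambda$ is free or $(n,r)=(2,1)$, and gives one family of examples where duality fails.

Kaygun and Sütlü [8] later studied the homology of the first family by a spectral sequence. Briggs and Witherspoon [2] gave a decomposition of the cohomology of tensor products twisted by a bicharacter. The second family is harder, because the relation between $x_i$ and $y_i$ involves the preceding variables. For $n=1$ its cohomology is in [5], and the neighbouring generalized Weyl algebras of rank one are treated in [4] and [13]. Guccione and Guccione [6] computed the homology of a ring of differential operators on multiparameter affine space. I have not compared their hypotheses with ours in detail, and I claim no novelty for the generic homology in 5.2. The Nakayama automorphism of $A_n^{\bar q,\Lambda}$ is in [14]. I know of no computation in all degrees, for $n\geq2$, that allows arbitrary multiplicative relations among the parameters.

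Theorems 3.3.1 and 4.2.1 give such a computation, with coefficients twisted by any diagonal automorphism. The only hypothesis on the parameters is that the entries of $\bar q$ equal to $1$, if any, come first. This covers all of family 1, and family 2 under the usual assumption $q_i\ne1$. If an entry $1$ follows an entry different from $1$, we obtain an explicit complex and the twisted duality, but we do not evaluate the homology of that complex. Cup products are not considered.

Section 1 replaces the Hochschild complex by a complex $K$ of commutative differential forms. In Section 2, following the pattern of [12], we extract a small subcomplex with acyclic quotient. Its homology is computed in Section 3, and cohomology is deduced in Section 4. Section 5 contains applications, among them the Poincaré polynomial $(1+t+t^2)^n$ of $HH^*(A_n^{\bar q,\Lambda})$ for generic parameters. Section 6 is devoted to duality.

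# 1 Preliminaries.

Throughout, $k$ is a field, of characteristic zero whenever some $q_i$ equals $1$. The Hochschild chain complex is written $C(B,N)$, and $[i]$ is the $i$-th basis vector of $\mathbb Z^n$. Poincaré polynomials have coefficients in $\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$.

## 1.1 Definition of the algebras $A_{n,r}^{\bar q,\Lambda}$.

Let $0\le r\le n$ and $\bar q\in(k^*)^r$, and let $\lambda_{ij}\lambda_{ji}=\lambda_{ii}=1$. The algebra $A=A_{n,r}^{\bar q,\Lambda}$ is generated by $y_1,\dots,y_n,x_1,\dots,x_r$. Its relations are, for $i<j$ and whenever the symbols are defined,
$$y_iy_j=\lambda_{ij}y_jy_i,\quad x_iy_j=\lambda_{ij}^{-1}y_jx_i,\quad x_ix_j=q_i\lambda_{ij}x_jx_i,\quad x_jy_i=q_i\lambda_{ij}y_ix_j,$$
and, for $i\le r$,
$$x_iy_i-q_iy_ix_i=z_{i-1},\qquad\text{where } z_i=1+\sum_{j\le i}(q_j-1)y_jx_j .$$
It is an iterated Ore extension, and the ordered monomials form a basis. We put $q_i=1$ for $i>r$.

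We call $\bar q$ *separated* if, for some $0\le s\le r$, we have $q_i=1$ for $i\le s$ and $q_i\neq1$ for $s<i\le r$.

## 1.2 Weights.

Give $y_i$ the weight $[i]$ and $x_i$ the weight $-[i]$. The part of weight zero is the polynomial ring $R=k[h_1,\dots,h_r]$, where $h_i=y_ix_i$. For $f\in R$ we have $fy_i=y_i\sigma_i(f)$ and $fx_i=x_i\sigma_i^{-1}(f)$. Here the $\sigma_i$ are commuting automorphisms, trivial for $i>r$, given for $i\le r$ by
$$\sigma_i(h_j)=h_j\ \ (j<i),\qquad \sigma_i(h_i)=q_ih_i+z_{i-1},\qquad\sigma_i(h_j)=q_ih_j\ \ (j>i).$$
Thus $\sigma_i$ fixes $z_j$ for $j<i$ and multiplies it by $q_i$ for $j\geq i$.

An element $\theta\in(k^*)^n$ defines the automorphism $y_i\mapsto\theta_iy_i$, $x_i\mapsto\theta_i^{-1}x_i$. Let $A_\theta$ be $A$ with its right action twisted by this automorphism. Our aim is to compute
$$\mathcal H_{\theta,w}(t)=\sum_p\dim H_p(A,A_\theta)_w\;t^p\qquad(w\in\mathbb Z^n).$$
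This is zero if $w_j<0$ for some $j>r$, so we exclude that case.

Fix $\theta$ and $w$. Put $v_i=y_i$ if $w_i\geq0$, and $v_i=x_i$ otherwise. Put $v^w=v_1^{|w_1|}\cdots v_n^{|w_n|}$ and $\sigma^w=\prod\sigma_i^{w_i}$, so that $A_w=v^wR$. Finally define
$$\pi_i=\prod_{j\le i}q_j^{w_j},\qquad c_i=\theta_i\,\prod_j\lambda_{ji}^{w_j}\;\prod_{j>i,\ w_j<0}q_i^{-w_j}\times\begin{cases}1&\text{if }w_i\geq0,\\ \pi_{i-1}&\text{if }w_i<0.\end{cases}\tag{1}$$
The defining relations give, in $A_\theta$,
$$(v^wf)\cdot v_i=v_i\cdot v^w\,(c_i\sigma_i)^{\pm1}(f),\tag{2}$$
with the sign $+$ if $w_i\geq0$ and $-$ otherwise.

## 1.3 Homology of a generalized Weyl extension.

The following setting is that of Bavula's algebras [1], over a base that need not be commutative.

**Definition 1.3.1** *A Weyl datum consists of a $\mathbb Z$-graded algebra $B$, a graded bimodule $N$, and elements $x\in B_{-1}$, $y\in B_1$. We require that $x$ and $y$ act injectively on both sides of $X=B$ and of $X=N$, and that*
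$$X_j=y^jX_0=X_0y^j,\qquad X_{-j}=x^jX_0=X_0x^j\qquad(j\geq0).$$
*A morphism is a graded morphism of pairs (algebra, bimodule) which sends $x,y$ to non-zero scalar multiples of the corresponding elements.*

Put $D=B_0$ and $h=yx$. Since $hX_0=X_0h$, we can form $\bar D=D/hD$ and $\bar N=N_0/hN_0$. In this paragraph $w$ is an integer. Let $v=y$ if $w\geq0$, and $v=x$ otherwise. The rule $av=v\tau(a)$ defines an automorphism $\tau$ of the pair $(D,N_w)$. Let $\bar C=C(\bar D,\bar N)$ if $w=0$, and $\bar C=0$ otherwise. Write $\mathrm{res}:C(D,N_w)\to\bar C$ for the reduction map.

Suppose $w\geq0$. For a finite interval $S\subset\mathbb Z$, let $\mathcal B_S$ be the algebra of $S\times S$ matrices with $(a,b)$ entry in $B_{a-b}$. Let $\mathcal N_S$ be the bimodule of matrices with $(a,b)$ entry in $N_{a-b+w}$. Their Hochschild complex relative to the diagonal idempotents $\varepsilon_a$ is denoted $C_S$. In degree $p$ it is
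$$\bigoplus_{a_0,\dots,a_p\in S}N_{a_0-a_1+w}\otimes B_{a_1-a_2}\otimes\cdots\otimes B_{a_p-a_0}.$$
For $a<b$, let $\rho:C_{[a,b]}\to\bar C$ be reduction on the summand $a_0=\dots=a_p=b$, and zero on the other summands.

**Lemma 1.3.2** *The map $\rho$ induces a quasi-isomorphism $C_{[a,b]}/C_{[a,b-1]}\to\bar C$.*

*Proof.* This is the usual argument for a stratifying ideal (compare [7]). Put $\mathcal B=\mathcal B_{[a,b]}$, $\mathcal N=\mathcal N_{[a,b]}$ and $\varepsilon=1-\varepsilon_b$. Place $x$ in position $(b-1,b)$ and $y$ in position $(b,b-1)$. Definition 1.3.1 gives exact sequences
$$0\to\mathcal B\varepsilon_{b-1}\xrightarrow{\,\cdot x\,}\mathcal B\varepsilon_b\to\bar D\to0,\qquad0\to\varepsilon_{b-1}\mathcal B\xrightarrow{\,y\cdot\,}\varepsilon_b\mathcal B\to\bar D\to0.\tag{3}$$
In particular $\varepsilon\mathcal B\varepsilon_b\cong\varepsilon\mathcal B\varepsilon_{b-1}$. Hence $\varepsilon\mathcal B$ is projective over $\varepsilon\mathcal B\varepsilon$, and $\mathcal B\varepsilon\otimes_{\varepsilon\mathcal B\varepsilon}\varepsilon\mathcal B$ maps isomorphically onto $\mathcal B\varepsilon\oplus\mathcal B\varepsilon_{b-1}x=\ker(\mathcal B\to\bar D)$.

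In the relative bar resolution of $\mathcal B$, the tensors with no inner index equal to $b$ form a subcomplex computing $\mathrm{Tor}^{\varepsilon\mathcal B\varepsilon}(\mathcal B\varepsilon,\varepsilon\mathcal B)$. The quotient is therefore a projective bimodule resolution of $\bar D$. It follows that $C_{[a,b]}/C_{[a,b-1]}$ represents
$$\mathcal N\otimes^L_{\mathcal B^e}\bar D\simeq(\bar D\otimes^L_{\mathcal B}\mathcal N\otimes^L_{\mathcal B}\bar D)\otimes^L_{\bar D^e}\bar D .$$
By (3), the complex in parentheses is the total complex of a square whose rows are the left multiplications $y:N_w\to N_{w+1}$ and $y:N_{w-1}\to N_w$. The first is bijective. The second is bijective if $w>0$, and injective with cokernel $\bar N$ if $w=0$. The resulting quasi-isomorphism is the change of rings map, which is $\rho$. □

**Proposition 1.3.3** *For every $w\in\mathbb Z$, the complex $C(B,N)_w$ is connected to the cone of*
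$$(1-\tau,\ \mathrm{res}):C(D,N_w)\longrightarrow C(D,N_w)\oplus\bar C$$
*by quasi-isomorphisms that are natural in the Weyl datum.*

*Proof.* Reversing the grading and exchanging $x$ with $y$, we may assume $w\geq0$. A homogeneous tensor of $C(B,N)_w$ determines indices $a_0,\dots,a_p$ up to translation. Filter the complex by $\max a_i-\min a_i$. For $l\geq2$, the quotient $F_l/F_{l-1}$ is the cokernel of the injection
$$C_{[1,l]}/C_{[1,l-1]}\to C_{[0,l]}/C_{[0,l-1]},$$
so it is acyclic by Lemma 1.3.2. Moreover $F_1$ is the cokernel of the injection $i_0-i_1:C(D,N_w)\to C_{[0,1]}$, where $i_a$ is the inclusion of $C_{\{a\}}$. Thus the cone of $i_0-i_1$ maps quasi-isomorphically to $C(B,N)_w$.

Put $u_0=1$ and $u_1=y$. Define a chain map $\varphi:C_{[0,1]}\to C(D,N_w)$ by replacing each tensor factor $g$, in position $(a,b)$, by $u_a^{-1}gu_b$. This makes sense because $B_1=yD$ and $N_{w+1}=yN_w$. We have
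$$\varphi i_0=1,\qquad\varphi i_1=\tau,\qquad\rho i_0=0,\qquad\rho i_1=\mathrm{res}.$$
By Lemma 1.3.2, $(\varphi,-\rho)$ is a quasi-isomorphism, and its composite with $i_0-i_1$ is $(1-\tau,\mathrm{res})$. Rescaling $y$ does not change $\varphi$, since each $u_a$ occurs together with its inverse. All the maps are therefore natural. □

## 1.4 The complex $K$.

We return to the notation of 1.2. Let $Z=\{i\le r: w_i=0\}$. For $J\subset Z$, let $\Omega_J$ be the algebra of differential forms of $R_J=R/(h_j:j\in J)$. It carries the following operators:

- the automorphisms $\sigma_i$, for $i\notin J$;
- the restrictions $\mathrm{res}_i:\Omega_J\to\Omega_{J\cup\{i\}}$, for $i\in Z\setminus J$;
- the contraction $\iota$ defined by $\iota(df)=f-\sigma^w(f)$ for $f$ of degree one.

Let the $e_i$ be exterior variables of degree 1, and put $\partial_i=\partial/\partial e_i$. With the Koszul sign rule, define
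$$K=\bigoplus_{J\subset Z}\textstyle\bigwedge(e_i: i\le r,\ i\notin J)\otimes\Omega_J,$$
$$d=1\otimes\iota+\sum_{i\le r,\ i\notin J}\partial_i\otimes(1-c_i\sigma_i)+\sum_{i\in Z\setminus J}\partial_i\otimes\mathrm{res}_i .$$
For $j>r$, put
$$g_j=\begin{cases}1&\text{if }w_j=0,\\1+t&\text{if }w_j>0\text{ and }c_j=1,\\0&\text{otherwise.}\end{cases}\tag{4}$$

**Proposition 1.4.1** *For all $\bar q$ and $\Lambda$, the polynomial $\mathcal H_{\theta,w}$ is the product of $\prod_{j>r}g_j$ and the Poincaré polynomial of $H_*(K)$.*

*Proof.* If $n>r$, write $A=D[y_n;\tau]$. The standard resolution of an Ore extension [9, §2] identifies $C(A,A_\theta)_w$, up to quasi-isomorphism, with the cone of the commutator with $y_n$. This map goes from the twisted chains of $D$ of weight $w-[n]$ to those of weight $w$. If $w_n=0$, its source is zero. If $w_n>0$, it is $c_n-1$ times the isomorphism given by left multiplication by $y_n$. This produces the factor $g_n$, and $y_{n-1},\dots,y_{r+1}$ are removed in the same way.

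Next apply Proposition 1.3.3 to $(x_1,y_1),\dots,(x_r,y_r)$ in turn. At step $i$, the algebras that occur are generated by $x_j,y_j$ $(j\geq i)$ over some $R_J$ with $J\subset Z\cap[1,i-1]$. Their weight spaces, and those of the bimodules, have the form $v^uR_J$. Up to a scalar and an automorphism of the domain $R_J$, multiplication by $x_i$ or $y_i$ between these spaces is either the identity or multiplication by the image of $h_i$ under an automorphism of $R_J$. So these are Weyl data.

The maps $\tau$ and $\mathrm{res}$ produced by earlier steps rescale $x_i$ and $y_i$, hence are morphisms of Weyl data. By naturality, the proposition applies to the whole diagram. After $r$ steps we obtain the complex $K$, with $C(R_J,v^wR_J)$ in place of $\Omega_J$. By (2), the operator $\tau$ of step $i$ is $(c_i\sigma_i)^{\pm1}$. The sign $-$ occurs only for $i\notin Z$, and is removed by composing with the invertible operator $-c_i\sigma_i$.

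Finally, antisymmetrization is a quasi-isomorphism from the Koszul complex $(\Omega_J,\iota)$ to the normalized Hochschild complex of $(R_J,v^wR_J)$ [10, Theorem 3.3.2]. It commutes with affine substitutions, hence with the $\sigma_i$ and $\mathrm{res}_i$. □

# 2 Reduction of the complex $K$.

In Sections 2 and 3, the vector $\bar q$ is separated.

## 2.1 The classical pairs.

We have $z_s=1$ and $R=k[h_1,\dots,h_s]\otimes k[z_{s+1},\dots,z_r]$. For $i\le s$, the automorphism $\sigma_i$ sends $h_i$ to $h_i+1$ and fixes the other variables. The remaining $\sigma_i$ fix $h_1,\dots,h_s$. Hence
$$K=K_1\otimes\dots\otimes K_s\otimes K',$$
where $K_i$ involves only $h_i$ and $e_i$.

**Lemma 2.1.1** *For $i\le s$, the Poincaré polynomial of $H_*(K_i)$ is*
$$g_i=\begin{cases}t^2&\text{if }w_i=0\text{ and }c_i=1,\\1&\text{if }w_i=0\text{ and }c_i\neq1,\\0&\text{if }w_i\ne0.\end{cases}\tag{5}$$

*Proof.* If $w_i\neq0$, then $\iota(dh_i)=-w_i$ is invertible and $K_i$ is acyclic. Otherwise $K_i$ is the cone of $(1-c_i\sigma_i,\mathrm{res}_i):\Omega(k[h_i])\to\Omega(k[h_i])\oplus k$. If $c_i\neq1$, the first component is bijective, because $\sigma_i$ is locally unipotent. If $c_i=1$, the map is bijective on functions, and surjective on 1-forms with kernel $k\,dh_i$. □

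## 2.2 Grading of $K'$ by levels.

Call $s+1,\dots,r$ the *columns*, and let $\Sigma$ be the set of columns $i$ with $w_i\neq0$. For a column $i$, put
$$P_i=\{\mu\in\mathbb N: c_iq_i^{\mu}=1\}.$$
This set is empty, a singleton, or an infinite arithmetic progression.

Index the summands of $K'$ by the set $I\supset\Sigma$ of columns not in $J$. For a column $j$, the equation $h_j=0$ means $z_j=z_{j-1}$. So the corresponding ring is $k[z_i:i\in I]$, and its forms decompose as
$$\bigoplus_{m\in\mathbb N^I}z^m\textstyle\bigwedge(dz_i/z_i: m_i>0).$$
The *level* of $i\in I$ is $M_i=\sum_{j\in I,\,j\geq i}m_j$. Giving $m$ is the same as giving a non-increasing map $M:I\to\mathbb N$. We call $(I,M)$ a *chain*, with *vertices* $(i,M_i)$, and write $K'_{I,M}$ for its summand.

**Definition 2.2.1** *A chain is admissible if, for every $i\in I$, we have $M_i\in P_i$ and either $m_i=0$ or $\pi_i=1$. Let $L$ be the sum of the $K'_{I,M}$ over the admissible chains.*

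**Lemma 2.2.2** *The space $L$ is a subcomplex, and $K'/L$ is acyclic.*

*Proof.* The first two terms of $d$ preserve $K'_{I,M}$. Together they act as contraction with the linear form
$$dz_i/z_i\mapsto1-\pi_i,\qquad e_i\mapsto1-c_iq_i^{M_i}.$$
This form is zero on an admissible chain. On any other chain it is non-zero, so the contraction is acyclic.

For $i\in I\setminus\Sigma$, let $i'$ be the predecessor of $i$ in $I\cup\{s\}$. The map $\mathrm{res}_i$ substitutes $z_{i'}$ for $z_i$. It deletes the vertex in column $i$ and keeps the other levels. It preserves admissibility, because $\pi_{i'}=\pi_i$. Thus $L$ is a subcomplex, and filtering $K'/L$ by $|I|$ proves acyclicity. □

## 2.3 The small complex.

**Proposition 2.3.1** *We have*
$$L\cong\bigoplus_{(I,M)\ \mathrm{admissible}}\textstyle\bigwedge(e_i:i\in I)\otimes\bigwedge(\eta_\mu:\mu\in M(I),\ \mu>0),\qquad d=\sum_{i\in I\setminus\Sigma}\partial_i\otimes\mathrm{res}_i,$$
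*with $\eta_\mu$ of degree 1. Here $\mathrm{res}_i$ deletes the vertex in column $i$. It fixes $\eta_\mu$ if $\mu$ is still a level of the chain, and sends it to $0$ otherwise.*

*Proof.* Let $\mu_1>\dots>\mu_l$ be the positive levels, let $j_a$ be the last column of level $\mu_a$, and put $j_0=s$. The $j_a$ with $a\geq1$ are exactly the columns with $m_j>0$. Take $z^m$ as generator and $\eta_{\mu_a}=d\log(z_{j_a}/z_{j_{a-1}})$. Deleting a column other than a $j_a$ changes none of these forms. Deleting $j_a$ replaces it by its predecessor. That predecessor is the new last column of level $\mu_a$ if this level survives, and is $j_{a-1}$ if it does not. □

# 3 Homology of the small complex.

We build $L$ one level at a time. As in persistent homology, we record the intermediate homology as a sum of intervals.

## 3.1 Bars and transfer operators.

A *bar* is an interval $[\alpha,\beta]\subset[s,r]$ of integers such that $\Sigma$ has no element $j$ with $\alpha<j\le\beta$. The function $i\mapsto\pi_i$ is constant on each bar. For $s<j\le r+1$, let $\kappa_j$ be the largest element of $\{s\}\cup\Sigma$ smaller than $j$, and put $\langle j\rangle=[\kappa_j,j-1]$.

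We define operators on the free $\mathbb Z[t]$-module spanned by the bars, an empty interval being $0$. Let $b=[\alpha,\beta]$.

- For a column $j$, put $U_jb=b$ if $j\notin b$, and otherwise
$$U_jb=[j,\beta]+t\,[\kappa_j,\alpha-1]+\langle j\rangle.\tag{6}$$
- For $\mu\in\mathbb N$, let $Q_\mu=\{j:\mu\in P_j\}$. Let $\Phi_\mu$ be the composite of the $U_j$ for $j\in Q_\mu$, the largest $j$ acting first.
- If $b\cap Q_\mu\subset\Sigma$, put $\Psi_\mu b=\Phi_\mu b-b$. Otherwise let $\gamma=\max(b\cap Q_\mu)$, let $\alpha'$ be the largest element of $\{\kappa_\gamma\}\cup\{j\in Q_\mu:j<\alpha\}$, and put
$$\Psi_\mu b=\Phi_\mu b-[\gamma,\beta]-t\,[\alpha',\alpha-1]+t\,[\alpha',\gamma-1].\tag{7}$$
- Let $\Pi$ fix the bars on which $\pi=1$ and kill the others. Put
$$T_0=\Pi\Phi_0,\qquad T_\mu=\Pi(\Phi_\mu+t\Psi_\mu)\quad(\mu>0).$$

Finally, let $\ell$ be the linear form with value $1$ on the bars $[s,\beta]$ such that $P_{s+1},\dots,P_\beta$ are all finite, and value $0$ on the other bars.

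## 3.2 Adding a level.

Consider the quiver with vertices $s,\dots,r$ and an arrow $j\to j-1$ for each column $j\notin\Sigma$. Its indecomposable representations are the bars (Gabriel's theorem), and $\langle j\rangle$ is the projective at $j-1$. Its path algebra is hereditary, so each finite-dimensional complex $G$ of representations is quasi-isomorphic to a sum of shifted bars. The *class* of $G$ is this sum, with $t$ recording the shift.

We lift the operators to exact functors. There is a natural map $G(j)\otimes\langle j\rangle\to G$, taken to be zero if $j\in\Sigma$. Put
$$U'_jG=\mathrm{Cone}\big(G(j)\otimes\langle j\rangle\to G\big),\qquad U_jG=U_j'G\oplus\big(G(j)\otimes\langle j\rangle\big).$$
Let $\Phi_\mu$ be the composite as above, and put $\Psi_\mu G=\Phi_\mu G/G$. Let $\Pi$ retain the components of the quiver on which $\pi=1$. The functors $T_\mu$ are then defined by the same formulas as before.

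**Lemma 3.2.1** *These functors act on classes by the operators of 3.1.*

*Proof.* It suffices to treat a bar $b=[\alpha,\beta]$. If $j\in b$, the map $\langle j\rangle\to b$ has cokernel $[j,\beta]$ and kernel $[\kappa_j,\alpha-1]$. This gives (6), and hence the assertion for $\Phi_\mu$.

Let $\Phi'$ be the composite of the $U'_j$ for $j\in Q_\mu\setminus\Sigma$, in decreasing order. Then $\Phi_\mu b=\Phi'b\oplus\Phi''b$ with $b\subset\Phi'b$, so that
$$\Psi_\mu b=(\Phi'b/b)\oplus\Phi''b .$$
If $b\cap Q_\mu\subset\Sigma$, the inclusion $b\to\Phi'b$ is a quasi-isomorphism, and we are done.

Otherwise $\gamma\notin\Sigma$, and the first functor that has an effect is $U'_\gamma$. It yields the class $[\gamma,\beta]+t[\kappa_\gamma,\alpha-1]$, and the quotient by $b$ has class $t\langle\gamma\rangle$. If $\alpha'=\kappa_\gamma$, no later functor has an effect.

If $\alpha'>\kappa_\gamma$, only $U'_{\alpha'}$ does. It turns $[\kappa_\gamma,\alpha-1]$ into $[\alpha',\alpha-1]$. The quotient by $b$ becomes the shifted cone of a map $\langle\alpha'\rangle\to\langle\gamma\rangle$. This map is non-zero, since $b$ and $\Phi'b$ are both acyclic at $\alpha'-1$. It is therefore injective, with cokernel $[\alpha',\gamma-1]$.

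In both cases $\Phi'b$ has class $[\gamma,\beta]+t[\alpha',\alpha-1]$, and $\Phi'b/b$ has class $t[\alpha',\gamma-1]$. This proves (7). □

We now define complexes $G_\mu$ of representations. If $\pi_i\neq1$, put $G_\mu(i)=0$. If $\pi_i=1$, let $G_\mu(i)$ be the complex of Proposition 2.3.1 formed with the columns $>i$ only, and with levels at most $\mu$. Its chains are required to contain the elements of $\Sigma$ greater than $i$. The arrows act by inclusion. Since $\pi_s=1$, we have $L=\bigcup_\mu G_\mu(s)$.

**Lemma 3.2.2** *We have $G_0\cong T_0\langle r+1\rangle$, and $G_\mu\cong T_\mu G_{\mu-1}$ for $\mu>0$.*

*Proof.* The empty chain spans $\langle r+1\rangle$. Adjoin the vertices $(j,\mu)$, for $j\in Q_\mu$, by increasing $\mu$ and then by decreasing $j$. Leave aside $\eta_\mu$ for the moment, and let $G$ be the complex built so far.

The new vertex is the leftmost one in any chain containing it, and the rest of that chain lies in $G(j)$. Such a chain occurs at the positions $i\in\langle j\rangle$. The terms without $e_j$ form the direct summand $G(j)\otimes\langle j\rangle$. The terms with $e_j$ form the cone $U'_jG$ together with $G$. A whole level therefore acts by $\Phi_\mu$.

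For $\mu>0$, the terms containing $\eta_\mu$ form another direct summand. It consists of the chains with at least one vertex of level $\mu$, and its differential discards the terms in which this level disappears. So it is $\Psi_\mu G$, shifted by one.

It remains to check the condition on $\pi$. At a positive level, it says that the rightmost vertex lies in a column $j$ with $\pi_j=1$. This is exactly the effect of having applied $\Pi$ after the preceding level. □

## 3.3 Homology of $A_{n,r}^{\bar q,\Lambda}$.

**Theorem 3.3.1** *Let $\bar q$ be separated, and let $\Lambda$ and $\theta$ be arbitrary. With the notation of (1), (4), (5) and 3.1,*
$$\mathcal H_{\theta,w}(t)=\prod_{i\le s}g_i\;\cdot\;\prod_{j>r}g_j\;\cdot\;\lim_{\mu\to\infty}\ell\big(T_\mu\cdots T_1T_0\,\langle r+1\rangle\big).$$
*The sequence is eventually non-decreasing in each coefficient. It is eventually constant if none of $q_{s+1},\dots,q_r$ is a root of unity.*

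*Proof.* By Proposition 1.4.1 and Lemmas 2.1.1 and 2.2.2, we must show that the limit is the Poincaré polynomial of $H_*(L)=\varinjlim H_*(G_\mu(s))$. By Lemmas 3.2.1 and 3.2.2, the class of $G_\mu$ is $T_\mu\cdots T_0\langle r+1\rangle$. Choose the decompositions into bars inductively, by decomposing $T_\mu b$ for each summand $b$ of $G_{\mu-1}$.

Only the bars $b=[s,\beta]$ contribute at $s$, and they do not meet $\Sigma$. If $b\cap Q_\mu=\emptyset$, then $b\to T_\mu b$ is a quasi-isomorphism. Otherwise this map factors through $\Phi'b\simeq[\gamma,\beta]$, which vanishes at $s$, so the class dies.

Hence $H_*(L)$ has a basis indexed by the summands $[s,\beta]$ that meet no later $Q_\mu$. Once $\mu$ exceeds the elements of all the finite $P_j$, these are the summands counted by $\ell$, and they persist. If no $q_j$ with $s<j\le r$ is a root of unity, then $Q_\mu$ is empty for large $\mu$. □

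**Remarks.**

• Each $T_\mu$ is a finite matrix with entries in $\mathbb N[t]$, and the sequence $(T_\mu)$ is eventually periodic. So the generating series in $\mu$ of the terms of the limit is rational, also at roots of unity.

• The following example explains the recursive form of the answer. Take $n=r+1$ and $w=[n]$, with no $q_i$ $(i\le r)$ a root of unity. Let $\lambda_{ni}=q_i^{-M_i}$ for a permutation $M$ of $\{1,\dots,r\}$, and let $\theta=1$. Order the columns by declaring $i\prec j$ when $i<j$ and $M_i>M_j$. The terms of $L$ containing every available $e_i$ and no $\eta_\mu$ form a direct summand, which is the shifted augmented chain complex of this poset. Thus the reduced homology of every permutation complex occurs in $HH_*(A)$ for some $A$. These complexes are studied in [3].

# 4 Cohomology of the algebras $A_{n,r}^{\bar q,\Lambda}$.

## 4.1 The Nakayama automorphism.

An algebra $D$ is *twisted Calabi–Yau* of dimension $d$, with Nakayama automorphism $\nu$, if it has a finite resolution by finitely generated projective bimodules and $\mathrm{Ext}^*_{D^e}(D,D^e)$ is $D_\nu$, placed in degree $d$. We use two known results about such an algebra.

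- For every bimodule $N$, we have $H^p(D,N)\cong H_{d-p}(D,D_\nu\otimes_DN)$ [15].
- If $\tau$ is an automorphism, an Ore extension $D[X;\tau,\partial]$ is twisted Calabi–Yau of dimension $d+1$. Its Nakayama automorphism restricts to $\tau^{-1}\nu$ on $D$ [9, Theorem 0.2].

Put
$$\delta=\sum_{j>r}[j],\qquad\nu_i=\prod_{j>r}\lambda_{ij}\times\begin{cases}q_i^{-(r-i+1)}&\text{if }i\le r,\\1&\text{if }i>r.\end{cases}$$

**Proposition 4.1.1** *For all $\bar q$ and $\Lambda$,*
$$H^p(A,A_\theta)_w\cong H_{n+r-p}(A,A_{\nu\theta})_{w+\delta}.$$

*Proof.* The units of $A$ are scalars, so its Nakayama automorphism is unique. We may build $A$ from the $y_i$, in any order, followed by $x_1,\dots,x_r$. We may also build it from the $x_i$, in any order, followed by $y_1,\dots,y_n$. So any generator $u$ can come first, and all the Ore automorphisms are diagonal.

It follows that the Nakayama automorphism multiplies $u$ by $\prod_{u'\ne u}c(u,u')$. Here $uu'=c(u,u')u'u$ up to a multiple of some $z_i$, as in 1.1. This product is $\nu_i$ for $u=y_i$, and $\nu_i^{-1}$ for $u=x_i$.

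The construction in [9] uses cones of homogeneous maps, each Ore variable contributing a shift by its weight [9, Remark 2.2]. The weights of the generators add up to $\delta$. □

## 4.2 The cohomology groups.

**Theorem 4.2.1** *If $\bar q$ is separated, then*
$$\sum_p\dim H^p(A,A_\theta)_w\;t^p=t^{n+r}\,\mathcal H_{\nu\theta,\,w+\delta}(t^{-1}),$$
*and the right-hand side is given by Theorem 3.3.1.*

*Proof.* This is Proposition 4.1.1 combined with that theorem. □

# 5 Applications.

## 5.1 The mixed case ($\bar q=(1,\dots,1)$).

Put $\lambda_i(w)=\prod_j\lambda_{ji}^{w_j}$ and $f(w)=\#\{i\le r:\lambda_i(w)=1\}$.

**Theorem 5.1.1** *Let $A=A_{n,r}^\Lambda$, with $n,r,\Lambda$ arbitrary. Only weights with $w_1=\dots=w_r=0$ occur in $HH_*(A)$ and $HH^*(A)$. For such a weight:*

1. *$HH_*(A)_w\neq0$ exactly when each $j>r$ satisfies either $w_j=0$, or $w_j>0$ and $\lambda_j(w)=1$. Its Poincaré polynomial is then $t^{2f(w)}(1+t)^a$, where $a=\#\{j:w_j>0\}$.*
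2. *$HH^*(A)_w\ne0$ exactly when each $j>r$ satisfies either $w_j=-1$, or $w_j\geq0$ and $\lambda_j(w)=1$. Its Poincaré polynomial is then $t^{2r-2f(w)+a'}(1+t)^{n-r-a'}$, where $a'=\#\{j:w_j=-1\}$.*

*Proof.* Here $s=r$, there are no columns, and the limit in Theorem 3.3.1 is $1$. We have $c_i=\lambda_i(w)$ both for the pair $(1,w)$ and for the pair $(\nu,w+\delta)$. It remains to apply (4) and (5). □

This contains Theorems 3.2.4, 4.4.1, 5.5.1 and 5.5.2 of [12], as statements about graded vector spaces. For other approaches to this case, see [8] and [2].

## 5.2 The generic case.

**Theorem 5.2.1** *Let $A=A_n^{\bar q,\Lambda}$, where no $q_i$ is a root of unity.*

1. *For every $\Lambda$, the Poincaré polynomial of $HH^*(A)_0$ is $(1+t+t^2)^n$, and that of $HH_*(A)_0$ is $1$.*
2. *Suppose that the $q_i$ and the $\lambda_{ij}$ $(i<j)$ are multiplicatively independent. Then $HH^*(A)=HH^*(A)_0$, of dimension $3^n$. The non-zero weights of $HH_*(A)$ are the non-zero multiples of the $[i]$, each with Poincaré polynomial $1+t$.*

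*Proof.* 1. For $\theta=\nu$ and $w=0$ we have $P_j=\{n-j+1\}$. By (6) and (7),
$$T_{n-j+1}[0,j]=[j,j]+(1+t+t^2)[0,j-1].$$
The bar $[j,j]$ meets no later level. This gives $(1+t+t^2)^n$, which is unchanged by the reversal in Theorem 4.2.1. For $\theta=1$ every $P_j$ is $\{0\}$, and $T_0[0,n]=\sum_j[j,j]$.

2. Let $w_i\neq0$, and let $\theta$ be $1$ or $\nu$. An admissible chain requires $P_i\neq\emptyset$. By independence this forces $w=w_i[i]$, and then $P_j=\emptyset$ for $j\neq i$. For $\theta=1$, the only chain is the vertex $(i,0)$, which contributes $1+t$. For $\theta=\nu$, the only candidate has positive level while $\pi_i\ne1$, so it is not admissible. □

## 5.3 A non-generic example.

Take $n=r=2$, $\lambda_{12}=1$, and $q_1=q_2=q$ not a root of unity. Let $\theta=\nu$ and $w\neq0$.

If $w_2\geq0$, then $P_1=\{2\}$ and $P_2=\{1\}$, and no chain is admissible. If $w_2<0$, then $P_1=\{2+w_2\}\cap\mathbb N$ and $P_2=\{1-w_1\}\cap\mathbb N$. In that case admissibility forces $w=(1,-2)$, with both vertices at level $0$. Hence $HH^*(A)$ has Poincaré polynomial
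$$(1+t+t^2)^2+t^2(1+t)^2 .$$
The extra weight is that of the deformation $x_1y_2=y_2x_1+\varepsilon x_2$, which preserves the monomial basis.

# 6 Duality.

By Proposition 4.1.1, the condition $\nu=1$ implies $HH^p(A)\cong HH_{n+r-p}(A)$, whatever $\bar q$ may be. For $r=n$ this condition reads $q_i^{n-i+1}=1$ for all $i$, and it includes Theorem 7.1 of [12]. In the mixed case the converse holds, even for dimensions alone, provided that weights are respected.

**Theorem 6.1** *For $A=A_{n,r}^\Lambda$, the following are equivalent:*

1. *$\prod_{j>r}\lambda_{ij}=1$ for all $1\le i\le n$;*
2. *there exist $d\in\mathbb Z$ and $u\in\mathbb Z^n$ such that $\dim HH^p(A)_w=\dim HH_{d-p}(A)_{w+u}$ for all $p$ and $w$.*

*Proof.* Condition 1 says that $\nu=1$, so it implies condition 2.

Assume condition 2. By Theorem 5.1.1, the weights of $HH_*(A)$ have least element $0$ for the product order, and those of $HH^*(A)$ have least element $-\delta$. Hence $u=\delta$. Put $f=f(\delta)=f(-\delta)$.

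The space $HH^*(A)_0$ has polynomial $(1+t)^{n-r}$, so $HH_*(A)_\delta\neq0$. Therefore $\lambda_j(\delta)=1$ for $j>r$, and $HH_*(A)_\delta$ has polynomial $t^{2f}(1+t)^{n-r}$. This gives $d=2f+n-r$.

On the other hand, $HH^*(A)_{-\delta}$ lies in degree $n+r-2f$, and $HH_*(A)_0$ lies in degree $2r$. This gives $d=n+3r-2f$. Thus $f=r$, and $\nu_i=\lambda_i(\delta)^{-1}=1$ for every $i$. □

**Remark.** The weights cannot be omitted from condition 2. Take $(n,r)=(2,1)$, with $\lambda_{12}\neq1$ a root of unity. Condition 1 fails, yet by Theorem 5.1.1 all the spaces $HH^p$ and $HH_p$ with $0\le p\le3$ have countably infinite dimension.
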